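\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the linkedness of cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-linked, cube, cubical polytope, graph minor, separator}
\subjclass[2020]{Primary 52B05; Secondary 05C40, 05C83}

\begin{document}

\begin{abstract}
A polytope is cubical if its facets are combinatorial cubes. A graph on at least $2k$ vertices is $k$-linked if any $k$ disjoint pairs of its vertices can be joined by $k$ vertex-disjoint paths.

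Bui, Pineda-Villavicencio and Ugon showed that the graph of a cubical $d$-polytope is $\floor{(d+1)/2}$-linked whenever $d\ne 3$, a bound that cannot be improved. Their proof is a long analysis of the positions of the vertices to be joined.

We give a short, self-contained proof. It finds, in the graph of every cubical polytope of dimension at least four, a large minor that is complete except for a matching, and then adapts an argument of Robertson and Seymour to route the paths through this minor.
\end{abstract}

\maketitle

\section{Introduction}

A polytope is {\it cubical} if each of its facets, and hence each of its proper faces, has the face lattice of a cube. We are interested in disjoint paths in the {\it graph} $G(P)$ of such a polytope $P$, which consists of the vertices and edges of $P$.

Let $X$ be a set of $2k$ vertices of a graph, called {\it terminals}. A {\it pairing} of $X$ is a partition $Y$ of $X$ into $k$ pairs, and a {\it $Y$-linkage} is a family of $k$ disjoint paths, one joining each pair; disjoint always means vertex-disjoint. A graph on at least $2k$ vertices is {\it $k$-linked} if it has a $Y$-linkage for every choice of $X$ and $Y$. A polytope is called $k$-linked when its graph is. For undefined terms we refer to \cite{Die05} and \cite{Zie95}.

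Larman and Mani \cite{LarMan70} showed that simplicial $d$-polytopes are $\floor{(d+1)/2}$-linked. General $d$-polytopes need not even be $\floor{d/2}$-linked, by a construction of Gallivan \cite{Gal85}, and Wotzlaw \cite[Question~5.4.12]{Wot09} asked whether cubical ones are. M\'esz\'aros \cite{Mes16} determined the linkedness of the cube, and Bui, Pineda-Villavicencio and Ugon \cite{BPU18} then settled the question with the following result.

\medskip
\noindent{\bf Theorem.} {\it If $d\ne 3$, then every cubical $d$-polytope is $\floor{(d+1)/2}$-linked.}
\medskip

The $d$-cube shows that the bound is sharp, and the $3$-cube, which is not $2$-linked, shows that the exception is needed.

The proof in \cite{BPU18} was later revised and divided into two papers \cite{BPUcube,BPUbeyond}. It establishes linkedness results for the cube and for the link of a vertex in the cube, and connectivity results for several subcomplexes of the star of a vertex. It then moves the terminals into a star and distinguishes cases according to where they land. One configuration of terminals needs its own argument, and so does dimension five.

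Here we give a short proof that uses none of these results. Besides elementary facts about polytopes, it needs only the theorems of Balinski, Menger and Hall. Let $d\ge4$ and $k:=\floor{(d+1)/2}$. There are three ingredients.
\begin{enumerate}[(i)]
\item The graph of a cubical $d$-polytope has, as a minor, the complete graph $K_{3k+1}$ with a matching removed (Corollary~\ref{cor:cubical-minor}).
\item In any graph with such a minor, $2k$ terminals can be linked unless fewer than $2k$ vertices cut them off from the minor (Lemma~\ref{lem:linking}).
\item In a cubical polytope, this obstruction occurs only when the terminals are a vertex and its $d$ neighbours. The squares at that vertex then provide the linkage.
\end{enumerate}

The method behind (ii) is due to Robertson and Seymour \cite[Sec.~5]{RobSey95}, who proved that $2k$-connected graphs with a $K_{3k}$ minor are $k$-linked. Incomplete minors were used in this way by Bollob\'as and Thomason \cite{BolTho96} and, for $k=3$, by Chen, Gould, Kawarabayashi, Pfender and Wei \cite{CGKPW05}. We prove in full the variant that we need. Allowing a missing matching is what lets us treat all $d\ge4$ together: the cube has exponentially large complete minors, constructed by Kotlov \cite{Kot01}, but in dimension five his construction gives $K_8$ rather than $K_9$. Ingredient (iii) rests on a special case of the connectivity theorem of \cite{BPUconn}, for which we also include a direct proof.

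On the way to (i) we show that the graph of a cubical $d$-polytope has the $d$-cube minus a vertex as a minor. This may be seen as a cubical counterpart of Gr\"unbaum's theorem that the graph of a $d$-polytope contains a subdivision of $K_{d+1}$ \cite[Sec.~11.1]{Gru03}. We do not know whether the missing vertex can be restored.

\begin{question}
Is the graph of the $d$-cube a minor of the graph of every cubical $d$-polytope?
\end{question}

\section{Preliminary results}

We first collect the standard facts on which the proof depends. A set of vertices {\it separates} $A$ from $B$ if it meets every path from $A$ to $B$; it is allowed to meet $A$ and $B$.

\begin{theorem}[Balinski \cite{Bal61}]
Every $d$-polytope with $d\ge1$ has a $d$-connected graph.
\end{theorem}

Applied to the dual polytope, this shows that any two facets are joined by a sequence of facets in which consecutive ones share a ridge.

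\begin{theorem}[Menger, {\cite[Sec.~3.3]{Die05}}]
If no set of fewer than $n$ vertices separates $A$ from $B$ in a graph, then there are $n$ disjoint paths from $A$ to $B$.
\end{theorem}

\begin{theorem}[Hall, {\cite[Sec.~2.1]{Die05}}]
Let $A$ be one side of a bipartite graph. If every $S\subseteq A$ has at least $|S|$ neighbours, then some matching covers $A$.
\end{theorem}

\begin{proposition}[{\cite[Thm.~2.7]{Zie95}}]\label{prop:intervals}
Let $J$ be a proper face of a polytope $P$. The faces of $P$ containing $J$ form the face lattice of a polytope $P/J$ of dimension $\dim P-\dim J-1$. If a face $K\supset J$ has dimension $\dim J+2$, then exactly two faces lie strictly between $J$ and $K$.
\end{proposition}

\begin{lemma}[{\cite[Thm.~3.1]{Sal67}}]\label{lem:off-facet}
In a polytope of positive dimension, the vertices outside a given facet induce a connected subgraph.
\end{lemma}

\begin{proof}
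Take an affine function that is zero on the facet and positive on the rest of the polytope. From every vertex, a path along which the function increases leads to the face on which it is maximal, and this face has a connected graph.
\end{proof}

Two vertices of a cube are {\it opposite} if no proper face of the cube contains both. Since faces intersect in faces, we have the following observation, also used in \cite{BPU18}.

\begin{remark}\label{rmk:opposite}
If two vertices of a cubical polytope are opposite in a proper face $K$, then $K$ is the smallest face that contains them both.
\end{remark}

Two disjoint sets of vertices are {\it adjacent} if some edge joins them.

\begin{definition}[Near-complete minor]
A {\it near-complete minor of order $n$} in a graph is a family of $n$ disjoint nonempty sets of vertices, the {\it branch sets}, such that each branch set induces a connected subgraph and is adjacent to all the others with at most one exception.
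\end{definition}

Discarding branch sets leaves a near-complete minor. Moreover, if a minor of a graph has a near-complete minor of order $n$, then so does the graph itself.

\section{The $d$-cube}

We write $Q_d$ for the graph of the $d$-cube. Its vertex set is $\Z_2^d$, and two vertices are adjacent when they differ by one of the unit vectors $e_1,\ldots,e_d$. The next construction is the only place where we need to exclude $d=3$.

\begin{lemma}\label{lem:cube}
For $d\ge4$, the graph $Q_d$ has a near-complete minor of order $2d$ whose branch sets have $d-2$ vertices each.
\end{lemma}

\begin{proof}
Read the subscripts of the unit vectors modulo $d$. Let $a_0:=0$ and $a_m:=a_{m-1}+e_m$. These vertices form a cycle of length $2d$, so we read their subscripts modulo $2d$. For $0\le r\le d$, the vertices $a_m$ and $a_{m+r}$ differ in exactly $r$ coordinates. For $i\in\Z_{2d}$, let
\[
B_i:=\{a_{i+j}+e_i : 0\le j\le d-3\}.
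\]
Each $B_i$ is a translate of a path on the cycle, and so it is connected.

{\bf The sets are disjoint.} Suppose that $a_m+e_i=a_{m'}+e_{i'}$, where $m=i+j$, $m'=i'+j'$ and $0\le j,j'\le d-3$. Then $a_m$ and $a_{m'}$ are equal or differ in two coordinates. In the latter case we may assume that $m'=m+2$. This gives $e_i\in\{e_{m+1},e_{m+2}\}$, so $d$ divides $j+1$ or $j+2$, which is impossible. Hence $m=m'$ and $e_i=e_{i'}$. It follows that $j\equiv j' \pmod d$, and so $j=j'$ and $i=i'$.

{\bf The set $B_i$ is adjacent to $B_{i+1},\ldots,B_{i+d-1}$.} Note that $a_m=a_{m+1}+e_{m+1}$ lies in $B_{m+1}$. Thus the vertex $a_{i+j}+e_i$ of $B_i$ has the neighbour $a_{i+j}$ in $B_{i+j+1}$, which accounts for $B_{i+1},\ldots,B_{i+d-2}$. In addition, the vertex $a_{i+d-3}+e_i$ of $B_i$ is adjacent to
\[
a_{i+d-2}+e_i=a_{i+d}+e_{i+d-1},
\]
which lies in $B_{i+d-1}$ because $d-3\ge1$.

As this holds for every $i$, the set $B_i$ is adjacent to every other set except possibly $B_{i+d}$.
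\end{proof}

For example, when $d=5$ the sets $B_1,\ldots,B_5$ are
\begin{gather*}
\{00000,01000,01100\},\quad \{10000,10100,10110\},\quad \{11000,11010,11011\},\\
\{11100,11101,01101\},\quad \{11110,01110,00110\},
\end{gather*}
and the other five are obtained by exchanging $0$ and $1$.

\begin{corollary}\label{cor:cube}
Let $d\ge4$ and $k:=\floor{(d+1)/2}$. The graph obtained from $Q_d$ by deleting a vertex has a near-complete minor of order $3k+1$.
\end{corollary}

\begin{proof}
Keep $3k+1$ of the $2d$ branch sets of Lemma~\ref{lem:cube}; this is possible since $3k+1\le 2d$. They leave some vertex uncovered: for $d=4$ we kept seven sets out of eight, and for $d\ge5$ we have $2d(d-2)<2^d$. By symmetry, it does not matter which vertex is deleted.
\end{proof}

\section{Minors and connectivity of cubical polytopes}

This section contains the two properties of cubical polytopes that we need. The first is found in the star of a vertex. As in \cite{BPU18}, we split the star into one facet and the rest.

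\begin{proposition}\label{prop:minor}
For $d\ge2$, the graph of a cubical $d$-polytope $P$ has $Q_d$ minus a vertex as a minor.
\end{proposition}

\begin{proof}
Fix a vertex $v$ and a facet $F$ containing it. All faces of $P$ in this proof are proper and contain $v$. For such a face $K$, let $v_K$ be the vertex opposite to $v$ in $K$. By Remark~\ref{rmk:opposite}, the map $K\mapsto v_K$ is injective. If $J$ is a facet of $K$, then $v_Jv_K$ is an edge. All the vertices and edges of the cube $F$ arise in this way from faces contained in $F$.

For each face $J\subsetneq F$, let
\[
W_J:=\{v_K : K\cap F=J \text{ and } K\ne J\}.
\]
These sets are disjoint from each other and from $F$.

{\bf The set $W_J$ is connected and contains a neighbour of $v_J$.} The faces $K$ that define $W_J$ correspond to the nonempty faces of the polytope $P/J$ that are disjoint from its facet $F/J$. When one of them is a facet of another, the corresponding vertices of $W_J$ are adjacent. From any of them we reach a vertex of $P/J$ by passing repeatedly to a facet. By Lemma~\ref{lem:off-facet}, any two vertices reached in this way are connected through vertices and edges of $P/J$ that are disjoint from $F/J$. Hence $W_J$ is connected. Finally, $P/J$ has a vertex outside $F/J$. This vertex is a face $K$ of $P$ having $J$ as a facet, so $v_K\in W_J$ is a neighbour of $v_J$.

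{\bf If $J$ is a facet of $J'$ and $J'\subsetneq F$, then $W_J$ and $W_{J'}$ are adjacent.} As just seen, there is a face $K'$ that has $J'$ as a facet and satisfies $K'\cap F=J'$. Let $K$ be the face other than $J'$ that lies strictly between $J$ and $K'$ (Proposition~\ref{prop:intervals}). Then $K\cap F=K\cap J'=J$, so the edge $v_Kv_{K'}$ joins $W_J$ to $W_{J'}$.

Now contract each $W_J$ to a vertex. The resulting graph contains $G(F)$, a disjoint copy of $G(F)-v_F$, and an edge from each vertex of the copy to its original. Together these form $Q_d$ minus a vertex.
\end{proof}

Combining Proposition~\ref{prop:minor} with Corollary~\ref{cor:cube} gives the minor we are after.

\begin{corollary}\label{cor:cubical-minor}
Let $d\ge4$ and $k:=\floor{(d+1)/2}$. The graph of a cubical $d$-polytope has a near-complete minor of order $3k+1$.
\end{corollary}

The second property is a special case of the connectivity theorem in \cite{BPUconn}. Results of this kind for the cube go back to Esfahanian \cite{Esf89}.

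\begin{lemma}\label{lem:separator}
Let $P$ be a cubical $d$-polytope with $d\ge5$, and let $Z$ be a set of at most $d$ of its vertices. Then all the edges of $G(P)-Z$ lie in one component.
\end{lemma}

\begin{proof}
We first show that, for every facet $F$, all the edges of $G(F)-Z$ lie in one component of $G(F)-Z$. Split the vertices of $F$ between two disjoint $(d-2)$-faces $R$ and $R'$, where $R$ contains at most $\floor{d/2}\le d-3$ vertices of $Z$. By Balinski's theorem, $G(R)-Z$ is connected. So it suffices to connect each edge $xy$ of $G(R')-Z$ to $R$. The vertices $x$ and $y$ and their neighbours in $R'$ are $2d-4$ vertices in all, and they are joined to $R$ by disjoint edges. Since $2d-4>d$, one of these edges avoids $Z$, as required.

Now let two facets share a ridge. Each vertex of the ridge has one neighbour outside the ridge in each of the two facets. This gives $2^{d-2}>d$ disjoint paths of length two, each with an edge in either facet. One of these paths avoids $Z$, so the surviving edges of the two facets lie in the same component of $G(P)-Z$. The lemma follows, because every edge lies in a facet and the facets are connected through ridges.
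\end{proof}

\section{Linkedness of cubical polytopes}

We deduce the theorem from a lemma about arbitrary graphs, whose statement needs one more definition.

Let $k\ge2$, and fix a near-complete minor of order $3k+1$ in a graph $G$. If $Z$ is a set of at most $2k$ vertices, then at least $k+1\ge3$ branch sets are disjoint from $Z$. Any two of these are adjacent, or else both are adjacent to a third. Hence they all lie in one component of $G-Z$, whose vertex set we denote by $C(Z)$.

\begin{definition}[Blocking set]
A set $Z$ of at most $2k$ vertices {\it blocks} a set $X$ if $X\cap C(Z)=\emptyset$; equivalently, if $Z$ separates $X$ from some branch set disjoint from $Z$.
\end{definition}

\begin{lemma}\label{lem:linking}
Let $k\ge2$, let $G$ be a graph with a near-complete minor of order $3k+1$, and let $Y$ be a pairing of a set $X$ of $2k$ vertices. If no set of fewer than $2k$ vertices blocks $X$, then $G$ has a $Y$-linkage in which every path has length at least two.
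\end{lemma}

The requirement on the lengths is there only to make the induction work. Lemma~\ref{lem:linking} is proved in Subsection~\ref{subsec:linking}; first we use it.

\begin{theorem}[Linkedness of cubical polytopes]\label{thm:main}
If $d\ne3$, then every cubical $d$-polytope is $\floor{(d+1)/2}$-linked.
\end{theorem}

\begin{proof}
For $d\le2$ the statement asks for no more than a connected graph. So let $G$ be the graph of a cubical $d$-polytope with $d\ge4$, let $k:=\floor{(d+1)/2}$, and let $Y$ be a pairing of a set $X$ of $2k$ terminals. Fix a near-complete minor of order $3k+1$ in $G$ (Corollary~\ref{cor:cubical-minor}). By Lemma~\ref{lem:linking}, we may assume that $X$ is blocked by a set $Z$ with $|Z|\le2k-1\le d$.

Some terminal $y$ is not in $Z$, and it is not in $C(Z)$ either. Thus $G-Z$ is disconnected, and Balinski's theorem gives $|Z|=d=2k-1$. In particular, $d\ge5$. The component on $C(Z)$ contains several branch sets, and hence an edge. By Lemma~\ref{lem:separator}, the vertex $y$ is isolated in $G-Z$. As its degree is at least $d$, its neighbours are exactly the $d$ vertices of $Z$.

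The vertex figure at $y$ is therefore a simplex, so any two edges at $y$ lie in a common $2$-face. That is, any two vertices $a,b\in Z$ are opposite in a square face with vertices $y,a,y_{ab},b$. By Remark~\ref{rmk:opposite}, this square is the smallest face containing $y$ and $y_{ab}$. Consequently, the vertices $y_{ab}$ are distinct for distinct pairs $\{a,b\}$, and none of them lies in $Z\cup\{y\}$.

Suppose that $y'$ is a second terminal outside $Z$. By the same reasoning, any two vertices $a,b\in Z$ are opposite in a square face containing $y'$. By Remark~\ref{rmk:opposite}, it is the same square as before. So $y'=y_{ab}$ for all pairs $\{a,b\}$, which is absurd. Hence $X=Z\cup\{y\}$. Join $y$ to its partner by an edge, and join every other pair $\{a,b\}\in Y$ by the path $a\,y_{ab}\,b$. These paths form a $Y$-linkage.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:linking}}\label{subsec:linking}

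The first two cases below are the reductions of Robertson and Seymour \cite[Sec.~5]{RobSey95}. The third deals with the missing matching. It uses a shortcut count familiar from work on linkages in dense graphs; see, for instance, \cite{ThoWol05}.

\begin{proof}[Proof of Lemma~\ref{lem:linking}]
We use induction on the number of vertices of $G$. Call an edge {\it contractible} if at least one of its ends is a nonterminal and it does not join two different branch sets.

\begin{case} Some set $Z\ne X$ blocks $X$. \end{case}

Then $|Z|=2k$. Write $C:=C(Z)$. We move the terminals to $Z$ and link them through $C$.

A set that separates $X$ from $Z$ in $G-C$ also separates $X$ from $C$ in $G$. Since $C$ contains a branch set, such a set has at least $2k$ vertices, or it would block $X$. So Menger's theorem gives $2k$ disjoint paths from $X$ to $Z$ in $G-C$. These paths carry $Y$ to a pairing $Y'$ of $Z$.

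Let $G'$ be the subgraph induced by $C\cup Z$, with edges added to make $Z$ a clique. It is smaller than $G$, because it misses $X\setminus Z$. Every branch set lies in $C$ or meets $Z$, and every edge leaving $C$ ends in the clique $Z$. Therefore the intersections of the branch sets with $C\cup Z$ form a near-complete minor of order $3k+1$ in $G'$.

No set $Z'$ of fewer than $2k$ vertices blocks $Z$ in $G'$. Indeed, take a branch set $B$ of $G$ disjoint from $Z'$. As $Z'$ does not block $X$ in $G$, there is a path in $G-Z'$ from $B\cap(C\cup Z)$ to $X$. Since $X\cap C=\emptyset$, this path meets $Z$, and up to its first vertex in $Z$ it is a path of $G'-Z'$.

By induction, $G'$ has a $Y'$-linkage with paths of length at least two. Their inner vertices lie in $C$, so they use none of the added edges. Together with the paths from $X$ to $Z$, they form the required $Y$-linkage.

\begin{case} No set other than $X$ blocks $X$, and some edge $e$ is contractible. \end{case}

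Contract $e$. The new vertex takes the place of a terminal if an end of $e$ was one, and it belongs to a branch set if an end of $e$ did. The graph $G/e$ then has $2k$ terminals and a near-complete minor of order $3k+1$.

Suppose that a set of fewer than $2k$ vertices blocks the terminals in $G/e$. Its preimage in $G$ has at most $2k$ vertices and blocks $X$, so it equals $X$. Being larger than its image, it contains both ends of $e$, which contradicts the choice of $e$. Hence induction gives the linkage in $G/e$, and this linkage lifts to $G$.

\begin{case} No edge is contractible. \end{case}

Call a vertex {\it single} if it forms a branch set on its own, and let $W$ be the set of single nonterminals. Every edge at a nonterminal joins two different branch sets. So every branch set is either a vertex of $W$ or a subset of $X$, and the vertices outside $X\cup W$ are isolated. By the definition of a near-complete minor,
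\begin{enumerate}[(a)]
\item a single vertex is adjacent to all other single vertices except at most one, and
\item a vertex of $W$ has at least $3k-1$ neighbours.
\end{enumerate}

{\bf We first attach each terminal to a single vertex.} Let $X'$ be the set of terminals that are not single. At most $2k-|X'|/2$ branch sets are subsets of $X$, and so
\[
|W|\ge k+1+|X'|/2>|X'|.
\]
Let $S\subseteq X'$, and let $N$ be the set of neighbours of $S$ in $W$. If $|N|<|S|$, then $(X\setminus S)\cup N$ has fewer than $2k$ vertices and separates $X$ from the nonempty set $W\setminus N$; thus it blocks $X$, contrary to our hypothesis. Hall's theorem therefore matches each $x\in X'$ to a neighbour $x^*\in W$. For $x\in X\setminus X'$, let $x^*:=x$. The $2k$ vertices $x^*$ are distinct and single, and some vertex of $W$ is not among them.

{\bf Next we count the vertices left unused by an economical partial linkage.} A {\it partial linkage} assigns disjoint sets of vertices to the pairs $\{s,t\}\in Y$. The set of a pair is either the vertex set of a path of length at least two from $s$ to $t$, in which case the pair is {\it joined}, or the set $\{s,s^*,t,t^*\}$, in which case the pair is {\it open}. A vertex of $W$ in none of these sets is {\it free}.

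Choose a partial linkage with as few vertices as possible and, subject to that, with as few open pairs as possible. Let $p$ be the number of open pairs; we are done if $p=0$. Leaving all the pairs open gives a partial linkage with a free vertex, so ours also has a free vertex $w$.

The vertex $w$ has at most three neighbours on the path of a joined pair, since otherwise it would provide a shorter path. It has at most two neighbours in the set of an open pair $\{s,t\}$. Otherwise, without loss of generality, $s\ne s^*$ and $w$ is adjacent to $s$ and to one of $t,t^*$, and we could join the pair using $w$ in place of $s^*$. By (b), the number of free neighbours of $w$ is thus at least
\begin{equation}\label{eq:count}
(3k-1)-3(k-p)-2p=p-1.
\end{equation}

{\bf Finally, we join the open pairs.} By (a), a free vertex $u$ can join at least one of any two open pairs, by a path of the form $s\,s^*u\,t^*t$; here and below, repeated vertices are omitted. Using $p-1$ free neighbours of $w$ in turn, we join all the open pairs but one, say $\{s,t\}$. If $w$ is adjacent to both $s^*$ and $t^*$, it joins this last pair.

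So suppose that $w$ is not adjacent to $s^*$. By (a), both $w$ and $s^*$ are adjacent to all the remaining single vertices. In particular, $s\,s^*t^*t$ is a path. It must have length one, since otherwise it would have joined the pair in our partial linkage with no extra vertex. Thus $s^*=s$ and $t^*=t$, and $w$ has only one neighbour in the set of this pair. The bound \eqref{eq:count} then improves to $p$, so some free neighbour $u$ of $w$ is still unused. The path $s\,u\,w\,t$ completes the $Y$-linkage.
\end{proof}

\end{document}
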